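# THE STABILITY REGION OF DYNAMIC TREE ALGORITHMS

Claude

*Autonomous unpublished manuscript*

The stability of a tree algorithm with immigration is characterized for an arbitrary distribution of the arrivals and a general splitting procedure. It is decided by one number $\kappa$, defined from a hitting probability of an integer-valued auto-regressive process. The number of internal nodes is integrable if $\kappa<1$, finite but not integrable if $\kappa=1$, and infinite with positive probability if $\kappa>1$. For Poisson arrivals, the determinant of Mohamed and Robert is shown to have exactly one positive zero, which is simple and is the stability threshold. This proves their conjecture. For the symmetric binary protocol, every arrival distribution with mean at most $\lambda_*=0.346573\ldots$ is shown to be stable, and this constant is optimal. The main tool is a renewal equation for the average number of internal nodes at a given depth.

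**1. Introduction.** A dynamic tree algorithm breaks a set of items into random groups, adds new items to each group, and starts again on every group with at least $D$ items. In a random access channel, the items are messages, a node of the resulting tree is a time slot, and an internal node is a collision.

DYNAMIC TREE ALGORITHM.

---

– LEAF. A node with $n<D$ items has no child.

– INTERNAL NODE. A node with $n\ge D$ items shares them at random among $G$ children. The $i$th child inherits $n_i$ items and receives $A_i$ new ones, the $A_i$ being independent copies of a variable $A$.

---

With $n$ items at the root, let $R_n$ be the number of nodes and $I_n$ the number of internal nodes. The algorithm is *stable* if all the $R_n$ are integrable. The problem is to find the distributions of $A$ for which this holds.

*Literature.* The protocols are due to Capetanakis [2] and Tsybakov and Mikhailov [10]. With Poisson arrivals, the binary and $Q$-ary cases were analyzed by Fayolle, Flajolet and Hofri [3] and Mathys and Flajolet [7].

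The closest work is Mohamed and Robert [8], whose model is used here. They assume that the splitting variable $W$, defined below, is bounded away from $1$ and that $|\log W|/W$ is integrable. Their Theorem 3 gives stability for arrivals which are small enough in distribution, provided that $\mathbb E(A\mid A>0)$ stays bounded. For Poisson arrivals with rate $\lambda$, their main result, Theorem 9, gives stability when
$$\lambda<\lambda_c=\inf\{\lambda>0:\det M_\lambda=0\},$$
for an explicit matrix $M_\lambda$. In the remark that follows it, they conjecture that $\lambda_c$ is the exact threshold.

Other approaches are computational. Van Houdt and Blondia [11] treat Markovian arrivals with tree-structured Markov chains, and Peeters and Van Houdt [9] compute thresholds with multitype branching processes. For chains on trees with finitely many types, He [5] gives a classification by a Perron–Frobenius eigenvalue. The present model has infinitely many types.

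*Contributions of the paper.*

*A. A criterion for general arrivals.* Theorem 3 classifies the algorithm by the position of a number $\kappa$ with respect to $1$, the critical case included. It needs no moment of $A$ and neither of the two assumptions on $W$. When $\kappa<1$, it gives
$$\mathbb E(R_n)=1+\frac{\mathbb E(G)H(n)}{1-\kappa},$$
where $H(n)$ is a sum of hitting probabilities. Both $H$ and $\kappa$ can be computed from a linear system of order $D+1$.

*B. The conjecture of Mohamed and Robert.* For Poisson arrivals, $\det M_\lambda$ is the product of $1-\kappa$ and a factor which never vanishes. Theorem 6 shows that $\lambda_c$ is its only positive zero and is the exact threshold. It also describes the algorithm at $\lambda_c$ and as $\lambda\uparrow\lambda_c$.

*C. The worst arrival distribution.* When $\mathbb E(G)<\infty$, there is a positive rate $\lambda_*$ below which all arrival distributions are stable. Theorem 8 determines the best such rate for the symmetric binary protocol. It is $0.346573\ldots$, the lower limit of the throughput of the static algorithm, whereas the Poisson threshold is $0.36017\ldots$ A value near $(\log2)/2$ is suggested by the numerical work on bursty arrivals in [11]. Dependent arrivals, which that paper also considers, are not treated here.

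*Outline of the paper.* Section 2 proves the criterion and Section 3 evaluates $\kappa$. Section 4 is devoted to Poisson arrivals and Section 5 to $\lambda_*$. Section 6 gives the asymptotic behavior of $\mathbb E(R_n)$ for general arrivals.

**2. A necessary and sufficient stability condition.**

*Formulation of the problem.* Fix $D\ge2$. Let $G\ge2$ be a finite random integer and $(V_1,\dots,V_G)$ a random probability vector with positive entries. Each internal node draws an independent copy of them, and its items independently choose child $i$ with probability $V_i$. The arrivals are independent of these variables.

A node $v$ has depth $|v|$. If it is not the root, it contains $N_v=S_v+A_v$ items, of which $S_v$ are inherited. The variables $R_n$ and $I_n$ are finite together, and $\mathbb E(R_n)=1+\mathbb E(G)\mathbb E(I_n)$. The convention $0\cdot\infty=0$ is used.

One can let every item follow an infinite path, and keep the nodes all of whose strict ancestors contain at least $D$ items. Adding items then only enlarges the tree. This property is called *monotonicity* below.

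As in [8], the splitting variable $W\in(0,1)$ is defined by $\mathbb EF(W)=\mathbb E\sum_iV_iF(V_i)$. In particular $\mathbb E(1/W)=\mathbb E(G)$. Write $\mathrm{Bin}(m,w)$ for a binomial variable and $\Delta F(n)=F(n+1)-F(n)$. For $n,m\ge0$, set
$$QF(n)=\mathbb E\sum_{i=1}^GF(n_i+A_i),\qquad PF(m)=\mathbb EF\big(\mathrm{Bin}(m,W)+A\big),$$
where $(n_i)$ is a splitting of $n$ items.

Let $(Y_k)$ be the Markov chain with kernel $P$. It counts the companions of a tagged item along its path. Similar chains describe a cell line in models of parasite infection; see Bansaye [1].

DEFINITION 1. With $\tau=\inf\{k\ge0:Y_k<D\}$, let
$$h(m)=\mathbb P_m(\tau<\infty,\ Y_\tau=D-1),\qquad H(n)=\sum_{m<n}h(m).$$
The *stability index* is $\kappa=QH(D)\in[0,\infty]$.

The function $H$ is nondecreasing and $1$-Lipschitz, vanishes below $D$, and satisfies $H(D)=1$. In the static case $A\equiv0$, marked by a superscript $0$, one has $\kappa^0=\mathbb E(W^{D-1})<1$.

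LEMMA 1. *If $F$ is nonnegative and nondecreasing, then $QF(n+1)=QF(n)+P\Delta F(n)$.*

PROOF. Split $n$ items first. One more item joins child $i$ with probability $V_i$, and then increases the sum by $\Delta F(n_i+A_i)$. Given the weights, $n_i$ is $\mathrm{Bin}(n,V_i)$. □

In particular,
$$\kappa=\mathbb E(G)\,\mathbb EH(A)+\sum_{m<D}Ph(m).\tag{1}$$

Decompose these quantities according to the value of $\tau$:
$$h_j(m)=\mathbb P_m(\tau=j,\,Y_\tau=D-1),\qquad H_j(n)=\sum_{m<n}h_j(m),\qquad\kappa_j=QH_j(D).$$
Let $Z_k$ be the number of internal nodes at depth $k$. Let $z_k(n)$ be its mean with $n$ initial items, and put $u_k=z_k(D)$.

PROPOSITION 2 (Renewal equation). *One has $u_0=1$ and, for $k\ge0$,*
$$z_k=\sum_{j=0}^ku_{k-j}H_j,\qquad u_{k+1}=\sum_{j=0}^k\kappa_ju_{k-j}.\tag{2}$$
*Moreover,*
$$QH(n)=H(n)+\kappa-1,\qquad n\ge D.\tag{3}$$

PROOF. Note that $H_0(n)=\mathbf 1_{\{n\ge D\}}$ and $h_{j+1}(m)=\mathbf 1_{\{m\ge D\}}Ph_j(m)$. Summing Lemma 1 from $D$ to $n-1$ gives
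$$H_0\cdot QH_j=\kappa_jH_0+H_{j+1}.\tag{4}$$
The sum over $j$ of these identities is (3).

The branching property gives $z_0=H_0$ and $z_{k+1}=H_0\cdot Qz_k$. If the first relation of (2) holds for $k$, then (4) yields
$$z_{k+1}=\sum_{j=0}^ku_{k-j}(\kappa_jH_0+H_{j+1}).$$
Since $H_{j+1}(D)=0$, evaluation at $D$ gives the second relation, and hence the first one for $k+1$. All terms are nonnegative, so no integrability has been used. □

THEOREM 3 (Classification). *For any distribution of $A$ on $\mathbb N$ and any $n\ge D$:*

(1) *if $\kappa<1$, then $\mathbb E(I_n)=H(n)/(1-\kappa)$;*

(2) *if $\kappa=1$, then the tree is almost surely finite and $\mathbb E(I_n)=\infty$;*

(3) *if $\kappa>1$, then the tree is infinite with positive probability.*

*In particular, the algorithm is stable if and only if $\mathbb E(G)<\infty$ and $\kappa<1$.*

PROOF. Iterating (2) gives, for $0<s\le1$,
$$\sum_{k\ge0}u_ks^k=\sum_{p\ge0}\Big(\sum_{j\ge0}\kappa_js^{j+1}\Big)^p.$$
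Therefore $\mathbb E(I_n)=H(n)\sum_ku_k=H(n)\sum_p\kappa^p$. This proves the assertions on the mean.

If $\kappa>1$, the above series diverges for some $s<1$, so $u_k>1$ for some $k$. Keep only $D$ items in each internal node of depth $0,k,2k,\dots$ The internal nodes at these depths then form a Galton–Watson process with mean $u_k$. It survives with positive probability, and by monotonicity so does the original tree.

If $\kappa=1$, relation (3) shows that $\sum_{|v|=k}H(N_v)$ is a nonnegative martingale. It dominates $Z_k$, so $\sup_kZ_k<\infty$ almost surely.

Since $\kappa^0<1$, one has $\mathbb P(A>0)>0$. Fix $\ell$. Starting from $D$ items, the following event has a probability $p_\ell>0$: the items stay together and receive arrivals until there are at least $2^\ell D$ of them, and they are then shared evenly between two children for $\ell$ generations. By monotonicity, on $\{Z_k\ge1\}$ the conditional probability of $\{\sup_jZ_j\ge2^\ell\}$ given the first $k$ levels is at least $p_\ell$. Lévy's zero-one law gives $\sup_jZ_j=\infty$ almost surely on the event that the tree is infinite. This event is therefore null. □

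REMARK. In the protocol, the time between two returns to an empty stack is distributed as $R_A$. If $\mathbb E(G)<\infty$ and $\mathbb P(A\ge D)>0$, the three cases are thus positive recurrence, null recurrence and transience of the empty state. For the first case, note that $\mathbb EH(A)<\infty$ by (1).

**3. Evaluation of the stability index.** From now on $\mathbb E(G)<\infty$.

If $\mathbb E(A)>D-1$, then $\kappa>1$. Indeed, let $A_1,A_2,\dots$ be the arrivals in breadth-first order. In a finite tree with $r\ge1$ nodes besides the root, all items end in leaves, so $A_1+\dots+A_r\le(D-1)r$. With positive probability this fails for all $r$.

It is therefore assumed in this section that $\lambda=\mathbb E(A)<\infty$ and $\mathbb P(A<D)>0$.

*The auto-regressive process.* Let $(W_j)$ be i.i.d. copies of $W$, and set
$$\mu=\mathbb E(W),\qquad\pi_k=W_1\cdots W_k,\qquad Y_k^*=\sum_{0\le j<k}\mathrm{Bin}(A_j,\pi_j),$$
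with $\pi_0=1$ and conditionally independent binomial variables. By time reversal, under $\mathbb P_m$ the variable $Y_k$ is distributed as $\mathrm{Bin}(m,\pi_k)+Y_k^*$. The limit $Y^*_\infty$ has mean $\lambda/(1-\mu)$. If $\nu$ is its distribution and $c$ is bounded, this representation gives
$$|P^kc(m)-\nu(c)|\le2\|c\|_\infty\Big(m+\frac{\lambda}{1-\mu}\Big)\mu^k.$$

For $\underline c=(c_0,\dots,c_{D-1},c_\infty)$, let $c$ be the sequence $(c_0,\dots,c_{D-1},0,0,\dots)$, and define
$$g(m)=c_\infty+\sum_{k\ge0}\big(P^kc(m)-\nu(c)\big).\tag{5}$$
Then $g(m)=O(m+1)$ and $g-Pg=c-\nu(c)$. Define a square matrix $T$ of order $D+1$ by
$$T\underline c=\big(g(0),\dots,g(D-2),\ \nu(c),\ g(D-1)\big).$$
Its entries involve only the unstopped process.

PROPOSITION 4. *The matrix $T$ is invertible. If $T\underline c=(0,\dots,0,1)$, then $h=g$ and*
$$1-\kappa=c_0+\dots+c_{D-1}-\mathbb E(G)\,\mathbb EH(A).\tag{6}$$

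PROOF. The variables $Y_k$ are stochastically bounded by $m+Y^*_\infty$, hence uniformly integrable. By Fatou's lemma, some state is visited infinitely often. From every state the chain can go below $D$ in one step, so $\tau<\infty$ almost surely.

If $\nu(c)=0$, then $g=Pg$ on $\{m\ge D\}$, so $g(m)=\mathbb E_mg(Y_{\tau\wedge k})$. Uniform integrability gives $g(m)=\mathbb E_mg(Y_\tau)$.

Consequently $T\underline c=0$ implies $g=0$, then $c=g-Pg=0$, and finally $c_\infty=0$. Similarly, $T\underline c=(0,\dots,0,1)$ implies $g=h$ and $c=h-Ph$. Since $\sum_{m<D}h(m)=1$, relation (6) follows from (1). □

EXAMPLES.

(a) *Uniform binary splitting.* Let $(V_1,V_2)=(U,1-U)$ with $U$ uniform on $(0,1)$, a case excluded in [8]. The density of $W$ is $2w$, and
$$\mathbb P_m(Y_1=\ell)=\frac{2\,\mathbb E(\ell+1-A)^+}{(m+1)(m+2)},\qquad\ell<D\le m.$$
Hence, for all $m\ge D$,
$$h(m)=\eta:=\frac{\mathbb E(D-A)^+}{\sum_{\ell=1}^D\mathbb E(\ell-A)^+}.$$
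Thus $H(n)=1+(n-D)\eta$ for $n\ge D$, and letting $n\to\infty$ in (3) gives
$$\kappa=2-(D-2\lambda)\eta.$$
For $D=2$ and Poisson arrivals, the threshold is $(\sqrt{17}-3)/4$.

(b) *Symmetric $q$-ary splitting.* Let $D=2$, $W\equiv1/q$ and $\mathbb P(A=0)>0$. Let $a_k$ and $b_k$ be the probabilities that $\mathrm{Bin}(A,q^{-k})$ equals $0$ and $1$. Put $\theta_k=\prod_{j<k}a_j$ and $t_k=\sum_{j\ge k}b_j/a_j$.

The variable $Y_k^*$ equals $0$ and $1$ with probabilities $\theta_k$ and $\theta_k(t_0-t_k)$. The equations $\nu(c)=g(0)=0$ give $c_0=-t_0c_1$ and
$$h(m)=c_1\sum_{k\ge0}\theta_k\big[\mathbb P(\mathrm{Bin}(m,q^{-k})=1)+t_k\,\mathbb P(\mathrm{Bin}(m,q^{-k})\ge1)\big].$$
In particular $c_1>0$. By (6), $\kappa-1$ has the sign of
$$t_0-1+q\sum_{k\ge0}\theta_k\big[q^k(1-a_k-b_k)+t_k\big(\lambda-q^k(1-a_k)\big)\big].$$

**4. Poisson arrivals.** In this section $A$ is Poisson with parameter $\lambda$. Given $(W_j)$, the variable $Y_k^*$ is then Poisson with parameter $\lambda X_k$, where $X_k=\pi_0+\dots+\pi_{k-1}$.

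*The matrix $M_\lambda$.* For $\underline C=(C_0,\dots,C_{D-1},C_\infty)$, set $C_m=0$ for integers $m\ge D$ and
$$r(m)=mC_\infty+\sum_{k\ge0}\mathbb E\Big(\frac1{\pi_k}\big[C_{Y_k^*}-C_{Y_k^*+\mathrm{Bin}(m,\pi_k)}\big]\Big).\tag{7}$$
In the present notation, equations (24)–(26) of [8] define $M_\lambda$ by
$$M_\lambda\underline C=\Big(r(1),\dots,r(D-1),\ \nu(\Delta C),\ \mathbb Er(A)-\frac{C_0}{\mathbb E(G)}\Big).$$

A convention is needed here. Put $c=-\Delta C$ and $c_\infty=C_\infty$. Adding the $m$ items one at a time shows that the $k$th term of (7) is $\sum_{j<m}P^kc(j)$, which tends to $m\nu(c)$. The series thus converges only on the hyperplane $\nu(\Delta C)=0$, which is where [8] uses it.

To define the individual entries, we subtract this limit from each term. On partial sums, this adds multiples of row $D$ to the other rows. Hence $\det M_\lambda$ is the limit of the determinants formed with the partial sums of the series of [8]. With this convention, $r(m)=\sum_{j<m}g(j)$.

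PROPOSITION 5 (Factorization). *For all $\lambda\ge0$,*
$$\det M_\lambda=\frac{1-\kappa(\lambda)}{\mathbb E(G)}\det T_\lambda,\qquad\det T_\lambda\ne0.$$
*The quantities $T_\lambda$, $\kappa(\lambda)$ and $H_\lambda(n)$ are continuously differentiable in $\lambda$.*

PROOF. The map $\underline C\mapsto\underline c$ has determinant $1$, and $C_0=c_0+\dots+c_{D-1}$. As a function of $T_\lambda\underline c$, the vector $M_\lambda\underline C$ is given by a lower triangular matrix with diagonal $(1,\dots,1,-1,t)$. Here $t$ is the last coordinate of $M_\lambda\underline C$ when $T_\lambda\underline c=(0,\dots,0,1)$. In that case $r=H$, and (6) gives $t=(\kappa-1)/\mathbb E(G)$. This proves the factorization.

For fixed $\underline c$, the derivative in $\lambda$ of the $k$th term of (5) is
$$\mathbb E\big[X_k\,\Delta c(\mathrm{Bin}(m,\pi_k)+Y_k^*)-X_\infty\,\Delta c(Y_\infty^*)\big].$$
Its modulus is at most
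$$2\|\Delta c\|_\infty\,\mathbb E\big[(1+\lambda X_\infty)(X_\infty-X_k)+m\pi_kX_\infty\big].$$
By the Cauchy–Schwarz inequality this is $O\big((m+1)\mathbb E(W^2)^{k/2}\big)$, locally uniformly in $\lambda$. Thus $g(m)$ is continuously differentiable, with derivative $O(m+1)$. Proposition 4 gives the last assertion. □

THEOREM 6 (Exact threshold). *Assume that the arrivals are Poisson and $\mathbb E(G)<\infty$. Then $\lambda\mapsto\det M_\lambda$ has exactly one zero $\lambda_c$ in $[0,\infty)$. This zero is positive and simple. For $n\ge D$:*

(1) *if $\lambda<\lambda_c$, then $R_n$ is integrable, and*
$$\lim_{\lambda\uparrow\lambda_c}(\lambda_c-\lambda)\,\mathbb E(R_n)=\frac{\mathbb E(G)H_{\lambda_c}(n)}{\kappa'(\lambda_c)}\in(0,\infty);$$

(2) *if $\lambda=\lambda_c$, then $R_n$ is almost surely finite and not integrable;*

(3) *if $\lambda>\lambda_c$, then $R_n$ is infinite with positive probability.*

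PROOF. One has $\kappa(0)<1$, and $\kappa(\lambda)>1$ for $\lambda>D-1$. So the equation $\kappa(\lambda)=1$ has a smallest root $\lambda_c>0$. We show that $\kappa'(\lambda_c)>0$ by a sprinkling argument, as in percolation theory.

Let $0<\lambda<\lambda'<\lambda_c$, and let $\chi$ and $\chi'$ be the corresponding values of $\mathbb E(I_D)=1/(1-\kappa)$. Consider the tree with rate $\lambda$ and $D$ initial items. It has more leaves than internal nodes, and every leaf satisfies $S_v<D$. A node with $S_v<D$ contains exactly $D-1$ items with conditional probability at least
$$\alpha(\lambda)=\min_{0\le j<D}e^{-\lambda}\lambda^j/j!.$$
On average, at least $\alpha(\lambda)\chi$ leaves therefore contain $D-1$ items.

Now add independent Poisson arrivals with rate $\lambda'-\lambda$. Each of these leaves which receives an additional arrival becomes the root of a subtree with at least $\chi'$ internal nodes on average. The subtrees are disjoint, so
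$$\chi'\ge\chi+\alpha(\lambda)(1-e^{\lambda-\lambda'})\chi\chi'.$$
Division by $\chi\chi'$ gives $\kappa(\lambda')-\kappa(\lambda)\ge\alpha(\lambda)(1-e^{\lambda-\lambda'})$. By continuity of the derivative, $\kappa'(\lambda_c)\ge\alpha(\lambda_c)>0$.

Hence $\kappa>1$ immediately to the right of $\lambda_c$. By Theorem 3 and monotonicity, $\kappa>1$ on all of $(\lambda_c,\infty)$. The assertions now follow from Theorem 3 and Proposition 5. □

**5. Stability for all arrival distributions.** For a given splitting procedure, define
$$\lambda_*=\inf\{\mathbb E(A):\text{the algorithm with arrivals }A\text{ is not stable}\}.$$
The following lemma is a form of Foster's criterion.

LEMMA 2. *If $F\ge0$ and $QF\le F-\eta$ on $\{n\ge D\}$ for some $\eta>0$, then the algorithm is stable.*

PROOF. From level $k$ to level $k+1$, the mean of $\sum_{|v|=k}F(N_v)$ decreases by at least $\eta\,\mathbb E(Z_k)$. Hence $\mathbb E(I_n)\le F(n)/\eta$. □

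PROPOSITION 7. *One has*
$$0<\frac{1-\mathbb E(W^{D-1})}{\mathbb E(G)}\le\lambda_*\le\liminf_{n\to\infty}\frac n{\mathbb E(R_n^0)}.$$
*Every $\lambda$ above the right-hand side is the mean of an arrival distribution with $\kappa>1$.*

PROOF. Take $F(n)=(n-D+1)^+$. For $n\ge D$,
$$QF(n)-F(n)\le\mathbb E(G)\mathbb E(A)+D-1-\mathbb E\sum_i\min(n_i,D-1).$$
The last expectation is nondecreasing in $n$ and equals $D-\mathbb E(W^{D-1})$ at $n=D$. Lemma 2 gives the lower bound.

Now let $A$ equal $n$ with probability $\lambda/n$, and $0$ otherwise. The static chain satisfies $\mathbb P_m(\tau>k)\le m\mu^k$, so its mean hitting time is $O(\log n)$ for $m<n$. Considering paths without arrivals gives $h(m)\ge h^0(m)-O(n^{-1}\log n)$ for these $m$. By (1) and Theorem 3,
$$\kappa\ge\mathbb E(G)\frac\lambda nH(n)+\Big(1-\frac\lambda n\Big)\kappa^0\ge\kappa^0+(1-\kappa^0)\frac{\lambda\,\mathbb E(R_n^0)}n-o(1).$$
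For $\lambda$ as in the statement, this exceeds $1$ for some large $n$. □

*The symmetric binary protocol.* In the rest of this section, $D=G=2$ and $V_1=V_2=1/2$. Write $B_n=\mathrm{Bin}(n,1/2)$ and $f(n)=\mathbb E(I_n^0)$, so that
$$f(0)=f(1)=0,\qquad f(n)=1+2\,\mathbb Ef(B_n),\quad n\ge2.\tag{8}$$
The ratio $f(n)/n$ oscillates (Knuth [6]). With $\omega=2\pi/\log2$ and $z_m=im\omega$, the oscillation is described by the real function
$$\Phi(x)=\frac1{\log2}\sum_{m\in\mathbb Z}\frac{\Gamma(1+z_m)}{1-z_m}\,x^{-z_m},$$
which satisfies $\Phi(2x)=\Phi(x)$. Set
$$\beta=\max\Phi,\qquad\Theta=\beta-\Phi,\qquad d(n)=f(n)+1-n\Phi(n).$$
Products such as $x\Phi(x)$ are taken to be $0$ at $x=0$.

The identity $|\Gamma(1+iy)|^2=\pi y/\sinh(\pi y)$ gives $\sum_{m\ge1}m|\Gamma(1+z_m)|<5\cdot10^{-6}$. Therefore, with $L=1.5\cdot10^{-5}$,
$$\Big|\Phi-\frac1{\log2}\Big|\le1.6\cdot10^{-6},\qquad|x\Phi'(x)|\le L,\qquad|(x\Phi(x))''|\le\frac{2\cdot10^{-4}}x.\tag{9}$$
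In particular $0\le\Theta\le L/2$ and $1/(2\beta)<0.3466$.

The proof of Theorem 8 measures the effect of the arrivals on
$$f(n)=\beta n-1+d(n)-n\Theta(n).\tag{10}$$
Lemmas 3 and 4 deal with the bounded term $d(n)$, and Lemma 5 with the unbounded term $n\Theta(n)$.

LEMMA 3. *One has $|d(n)|\le0.004$ for $n\ge5$. Up to an error of $2\cdot10^{-5}$, the first values are as follows.*

| $n$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|---|
| $d(n)$ | 1 | −0.44270 | 0.11461 | 0.00525 | −0.00888 | −0.00395 | 0.00036 |

PROOF. By (8), the values $f(2),\dots,f(6)$ are $2$, $10/3$, $100/21$, $652/105$ and $24922/3255$. The table follows from (9).

An additional item creates an internal node at depth $k$ when exactly one other item follows its first $k$ steps. Thus $\Delta f(n)=\sum_{k\ge0}n2^{-k}(1-2^{-k})^{n-1}$. The density $ne^{-t}(1-e^{-t})^{n-1}$ on $\mathbb R_+$ has Laplace transform $p_n(z)=\prod_{j=1}^nj/(j+z)$. For $n\ge2$, Poisson's summation formula gives
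$$\Delta f(n)=\frac1{\log2}\sum_mp_n(z_m).$$
Since $(n+1)p_n-np_{n-1}=(1-z)p_n$, induction yields
$$f(n)+1=\frac n{\log2}\sum_m\frac{p_{n-1}(z_m)}{1-z_m},\qquad n\ge2.$$
The initial case holds because the right-hand side is $\coth((\log2)/2)=3$ at $n=2$.

Let $\gamma$ be the average of $n$ independent exponential variables with mean $1$. Then $\Gamma(1+z)n^{-z}=p_{n-1}(z)\mathbb E(\gamma^z)$, so
$$d(n)=\frac n{\log2}\sum_{m\ne0}\frac{p_{n-1}(z_m)}{1-z_m}\big(1-\mathbb E(\gamma^{z_m})\big).$$
Fix $z=z_m\ne0$. Taylor's formula gives $|y^z-1-z(y-1)|\le|z(z-1)|(y-1-\log y)$ for $y>0$. Also $\mathbb E(-\log\gamma)=\log n-\Gamma'(n)/\Gamma(n)\le1/n$. Hence
$$n|1-\mathbb E(\gamma^z)|\le\min(2n,1+|z|^2).$$

Let $n_0\ge41$ be the first integer with $2n_0+1>|z|^2$. The sequence $|p_{n-1}(z)|$ is decreasing, and $n|p_{n-1}(z)|$ is nonincreasing up to $n_0$. It follows that, for all $n\ge7$,
$$\min(2n,1+|z|^2)\,|p_{n-1}(z)|\le14(1+1/n_0)|p_6(z)|\le15|p_6(z)|.$$

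In the sum $\sum_{m\ge1}|p_6(z_m)|/|1-z_m|$, the first term is less than $8.77\cdot10^{-5}$. The others add up to at most $720\sum_{m\ge2}(m\omega)^{-7}<1.3\cdot10^{-6}$. Thus $|d(n)|\le(30/\log2)\cdot8.9\cdot10^{-5}<0.004$ for $n\ge7$. □

LEMMA 4. *For every integer $a\ge1$,*
$$\mathbb E[d(B_n+a)-d(B_n)]\le\begin{cases}-0.028,&n=2,\\ \phantom{-}0.017,&n\ge3.\end{cases}$$

PROOF. The last bound of (9), compared with the second derivative of $x\log x$, gives
$$\Big|\mathbb E[B_n\Phi(B_n)]-\frac n2\Phi(n)\Big|\le2\cdot10^{-4}\,\mathbb E\Big[B_n\log\frac{2B_n}n\Big]\le2\cdot10^{-4}\,\frac{\operatorname{Var}(B_n)}{n/2}=10^{-4}.$$
By (8), it follows that $\mathbb Ed(B_n)\ge d(n)/2-10^{-4}$. This is at least $0.0571$ for $n=2$, at least $0.0025$ for $n=3$, and at least $-0.0046$ for $n\ge4$.

Lemma 3 gives $\mathbb Ed(B_2+a)\le0.0291$, the maximum being at $a=2$. It also gives, for $k\ge1$,
$$d(k)\le0.0053+0.11\big(\mathbf 1_{\{k=2\}}-4\cdot\mathbf 1_{\{k=1\}}\big).$$
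Hence $\mathbb Ed(B_n+a)\le0.0053+0.11\cdot2^{-n}\max(1,n-4)$. This is at most $0.0191$ for $n=3$ and at most $0.0122$ for $n\ge4$. Subtraction gives the result. □

For an integer $a\ge1$, put $\psi_a(x)=\min(\Theta(x),La/x)$. Since $\Theta\ge0$, relation (9) gives
$$x\Theta(x)-(x+a)\Theta(x+a)\le x\psi_a(x)-a\Theta(x+a),\qquad x\ge0.\tag{11}$$
Tag one item in a node containing $n\ge1$ items. Let $\Psi_a(n)$ be the mean of the sum of $\psi_a(S_v)$ over the nodes $v$ that it visits afterwards.

LEMMA 5. *If $\lambda=\mathbb E(A)\le0.35$, then $\Psi_a(n)\le a\Theta(n)+14L$.*

PROOF. The number of companions of the item follows the chain $(Y_t)$ from $n-1$, and the item stops when the chain reaches $0$. Let the chain run forever. Let $S_t=1+\mathrm{Bin}(Y_{t-1},1/2)$ be the number of items inherited at step $t\ge1$, and set $x_t=n2^{-t}$.

One has $\mathbb E(Y_t)\le x_t+2\lambda$, and $S_t$ dominates $1+\mathrm{Bin}(n-1,2^{-t})$. Hence
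$$\mathbb E(S_t)\le x_t+2,\qquad\mathbb E(1/S_t)\le1/x_t.$$
The inequality $\log^2y\le y+1/y-2$ then gives $\mathbb E|\log(S_t/x_t)|\le\sqrt{2/x_t}$. There are three kinds of steps.

(i) If $x_t\ge a$, then $\mathbb E\psi_a(S_t)\le La/x_t$. These steps contribute at most $2L$.

(ii) There are at most $a$ steps with $1\le x_t<a$. As $\Theta(x_t)=\Theta(n)$, each satisfies $\mathbb E\psi_a(S_t)\le\Theta(n)+L\sqrt{2/x_t}$. They contribute at most $a\Theta(n)+5L$.

(iii) At the first step with $x_t<1$, one has $\mathbb E(Y_t)\le1.7$. Away from $0$, the drift of the chain is at most $\lambda-1/2\le-0.15$. The item therefore makes on average at most $1+1.7/0.15<14$ steps of this kind. Since $\psi_a\le L/2$, they contribute at most $7L$. □

THEOREM 8 (Optimal distribution-free threshold). *For the symmetric binary protocol,*
$$\lambda_*=\frac1{2\beta}=\liminf_{n\to\infty}\frac n{\mathbb E(R_n^0)}=0.346573\ldots$$
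*The algorithm is stable whenever $\mathbb E(A)\le\lambda_*$. For every $\lambda>\lambda_*$, there are arrivals with mean $\lambda$ for which the tree is infinite with positive probability.*

PROOF. Since $d$ is bounded, $\limsup\mathbb E(R_n^0)/n=2\beta$. The last assertion thus follows from Proposition 7. Suppose now that some $A$ with $\mathbb E(A)\le1/(2\beta)$ is unstable.

*Step 1: Approaching criticality.* Let $A^s$ equal $A$ with probability $s$, and $0$ otherwise, and let $\kappa(s)$ be its index. Suppose that $A^s$ is stable. Its function $H$ is $1$-Lipschitz, so (3) and Lemma 2 show that $A^{s'}$ is stable whenever
$$0\le2(s'-s)\mathbb E(A)<1-\kappa(s).$$
By monotonicity, the stable values of $s$ therefore form an interval $[0,s_*)$ with $0<s_*\le1$, and $\kappa(s)\to1$ as $s\uparrow s_*$.

Take $s<s_*$ close to $s_*$, and set
$$\lambda=\mathbb E(A^s),\qquad\varepsilon=\mathbb P(A^s>0),\qquad\delta=(1-\kappa(s))/2.$$
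Consider the tree with arrivals $A^s$ and two initial items. By Theorem 3, $\mathbb E(I_2)=1/(2\delta)$. The formula
$$\mathbf E\,F(S,A')=\delta\,\mathbb E\sum_{v\ne\mathrm{root}}F(S_v,A_v)$$
therefore defines a probability $\mathbf P$. Under it, $S$ and $A'$ are independent and $A'$ is distributed as $A^s$. The distribution of $S$ is a mixture of those of the $B_n$, $n\ge2$, with some weights $q_n$. Put $N=S+A'$.

*Step 2: A lower bound on $q_2$.* The tree has $I_2+1$ leaves, and each item ends alone in a leaf. Thus $\mathbf P(N\le1)=1/2+\delta$ and $\mathbf P(N=1)=\lambda+2\delta$. On the other hand,
$$3\mathbf P(S=0)-\mathbf P(S=1)=\sum_{n\ge2}q_n(3-n)2^{-n}\le q_2/4.$$
Multiplying by $\mathbf P(A'=0)\le1$ and using independence, one gets
$$q_2/4\ge3\mathbf P(N=0)-\mathbf P(N=1)=3/2-4\lambda-5\delta.$$
Since $\lambda<0.3466$, this gives $q_2\ge0.45$ for small $\delta$. By Lemma 4,
$$\mathbf E[d(N)-d(S)]\le(-0.028\cdot0.45+0.017\cdot0.55)\,\varepsilon=-0.00325\,\varepsilon.\tag{12}$$

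*Step 3: The oscillating term.* Count the sum $\sum_vS_v\psi_a(S_v)$ item by item, from the node where each item arrives. Lemma 5 gives, for $a\ge1$,
$$\mathbf E[S\psi_a(S)]=\mathbf E[A'\Psi_a(N)]+2\delta\Psi_a(2)\le a\,\mathbf E[A'\Theta(N)]+5L+a\delta.$$
Integrate this over $a\ge1$ against the distribution of $A'$. With (11) and $\lambda<1$, the result is
$$\mathbf E[S\Theta(S)-N\Theta(N)]\le(\lambda-1)\mathbf E[A'\Theta(N)]+5L\varepsilon+\lambda\delta\le10^{-4}\varepsilon+\delta.\tag{13}$$

*Step 4: A balance equation.* Let $w_k=\mathbb E\sum_{|v|=k}f(N_v)$. Then $w_0=2$, and monotonicity gives $w_k\le\sum_{j\ge k}\mathbb E(Z_j)\to0$. By (8),
$$\mathbb E\sum_{|v|=k+1}[f(N_v)-f(S_v)]=w_{k+1}-w_k+\mathbb E(Z_k).$$
Summing over $k$ gives $\mathbf E[f(N)-f(S)]=1/2-2\delta$. Together with (10), (12) and (13), this yields
$$\tfrac12-2\delta\le\beta\lambda-0.003\,\varepsilon+\delta.$$
As $\beta\lambda\le1/2$, it follows that $\delta\ge\varepsilon/1000$. When $s\uparrow s_*$, however, $\delta\to0$ and $\varepsilon\to s_*\mathbb P(A>0)>0$. This is a contradiction. □

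**6. Asymptotic behavior of the average size.** For a stable algorithm, Theorem 3 gives
$$\mathbb E(R_{n+1})-\mathbb E(R_n)=\frac{\mathbb E(G)}{1-\kappa}\,h(n).$$
Theorem 12 of [8] describes $\mathbb E(R_n)/n$ for Poisson arrivals by means of the renewal theorem. The same tool now gives the behavior of the increments, for any stable arrivals.

Extend $h$ to $\mathbb R_+$ by linear interpolation, and set
$$\rho(x)=h(x)-\mathbb Eh(xW),\qquad K=\frac{\mathbb E(G)}{(1-\kappa)\,\mathbb E|\log W|}.$$

THEOREM 9. *Assume that the algorithm is stable.*

(1) *If $-\log W$ is nonarithmetic, then*
$$\lim_{n\to\infty}\big[\mathbb E(R_{n+1})-\mathbb E(R_n)\big]=K\int_0^\infty\rho(x)\frac{dx}x.$$

(2) *If $-\log W$ is arithmetic with span $\xi$, then*
$$\lim_{n\to\infty}\Big[\mathbb E(R_{n+1})-\mathbb E(R_n)-K\xi\sum_{j\in\mathbb Z}\rho(ne^{j\xi})\Big]=0.$$

PROOF. Stability implies $\lambda=\mathbb E(A)\le D-1$. Run the chain $(Y_k)$ with $m+1$ labelled initial items, and obtain the chain started from $m$ by ignoring the last one. Consider the first time at which at most $D$ initial items remain. Neither chain is below $D$ before that time. By exchangeability, the last item is then present with probability at most $D/(m+1)$. If it is absent, the two chains agree from then on. Hence $|\Delta h(m)|\le D/(m+1)$.

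Since $0\le h\le1$, it follows that $|h(y)-h(x)|\le2D|y-x|/x$ for $x>0$ and $y\ge0$. For $x\ge D$, the relation $h(\lfloor x\rfloor)=Ph(\lfloor x\rfloor)$ then gives
$$|\rho(x)|\le\frac{2D}x+2D\,\mathbb E\Big(\frac{\sqrt{xW}+1+\lambda}{xW}\Big)=O(x^{-1/2}),$$
because $\mathbb E(1/W)<\infty$. Also $|\rho(x)|\le x$, since $0\le h(x)\le x$.

The function $t\mapsto\rho(e^t)$ is thus continuous and decays exponentially at both ends, so it is directly Riemann integrable. Iterating the definition of $\rho$ gives $h(x)=\sum_{k\ge0}\mathbb E\rho(x\pi_k)$. The key renewal theorem ([4], Chapter XI), applied to the random walk $(-\log\pi_k)$, completes the proof. □
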